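# An AC-compatible Knuth–Bendix order with linear-time comparison and tractable orientability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a ground-total, AC-compatible Knuth–Bendix simplification order that allows AC symbols anywhere in the precedence. Terms can be compared in linear time. Orientability is decidable in polynomial time once the positions of the AC symbols are prescribed, for instance at the bottom of the precedence. For the orders of Steinbach, of Korovin and Voronkov, and of Yamada, Winkler, Hirokawa and Middeldorp, we show that the same problem is NP-hard. Unless P = NP, this refutes the conjecture of the latter authors that orientability by Steinbach's order is in P. If $k$ relevant precedence comparisons are left open, our algorithm takes time $2^k\cdot\mathrm{poly}$. Under the Strong Exponential Time Hypothesis, no AC version of the Knuth–Bendix order that allows all precedences achieves a smaller base.

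## 1. Introduction

### Setting

Let $\mathcal F$ be a finite signature in which some binary symbols are associative and commutative (AC). **Terms are taken modulo AC**, so every relation on terms is AC-compatible. The *summands* of a term with AC root $f$ are its maximal subterms whose root is not $f$. There are at least two, and their multiset determines the term.

A *simplification order* is a strict order that is closed under contexts and substitutions and has the subterm property. Such orders are well-founded [2].

A weight function gives each variable a weight $w_0>0$ and each symbol $g$ a weight $w(g)\ge0$, with $w(c)\ge w_0$ for constants $c$. The weight $w(t)$ of a term is the sum over all its symbol and variable occurrences. We always assume *admissibility*: a unary symbol of weight $0$ is above all other symbols in the precedence $>$. Let $v(t)$ be the vector counting the occurrences of each variable in $t$. Such vectors are ordered componentwise.

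The AC versions of the Knuth–Bendix order (KBO) [5] considered here follow one scheme.

> **(KB)** $s$ is greater than $t$ iff $v(s)\ge v(t)$ and either $w(s)>w(t)$, or $w(s)=w(t)$ and one of the following holds:
>
> (0) $t$ is a variable and $s=g^j(t)$ for some $j>0$;
>
> (1) $\mathrm{root}(s)>\mathrm{root}(t)$;
>
> (2) the roots are the same non-AC symbol, and the argument list of $s$ is lexicographically greater than that of $t$;
>
> (3) the roots are the same AC symbol, and a certain condition on the summands holds.

The versions differ only in (3). The *comparison* problem asks whether $s$ is greater than $t$ for given parameters. The *orientability* problem asks whether some parameters orient all rules of a given rewrite system from left to right.

### Previous results

For KBO without AC symbols, comparison takes linear time (Löchner [9]) and orientability is in P (Korovin and Voronkov [7]).

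Steinbach's order $>_S$ [11] requires AC symbols to be minimal in the precedence. The order $>_{KV}$ of Korovin and Voronkov [6] removes this restriction. Yamada, Winkler, Hirokawa and Middeldorp [12] enlarge $>_{KV}$ to a simplification order $>_{KV'}$. Their main theorem states that their own order $>_{ACKBO}$, which extends $>_S$, is a simplification order. It is total on ground terms when the precedence is total. Lochmann and Sternagel [8] later formalised this order.

On complexity, [12] proves the following.

- Comparison is in P for $>_S$, $>_{KV}$ and $>_{ACKBO}$, and is NP-complete for $>_{KV'}$.
- Orientability is NP-complete for $>_{KV}$ and $>_{ACKBO}$.

The orientability reductions rely on the freedom to place symbols above or below an AC symbol. Accordingly, [12, §6] conjectures that orientability by $>_S$ is in P. To my knowledge, these bounds have not been improved and the conjecture has remained open.

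### New results

We specify a total precedence by an injective *rank function* $\rho:\mathcal F\to\mathbb Q$, putting $g>h$ iff $\rho(g)>\rho(h)$. A *contact* of a rewrite system is an unordered pair of symbols $\{f,g\}$ such that $f$ is AC and some $f$-rooted subterm of a rule has a summand with root $g$.

**Theorem 1.** *For every rank function and admissible weight function, the relation $\succ$ of Section 2 has properties (a)–(c). The family of these relations has property (d).*

*(a) It is a simplification order and is total on ground terms.*

*(b) It follows the scheme (KB). In particular, it is the standard KBO on terms without AC symbols.*

*(c) Whether $s\succ t$ can be decided in $O(|s|+|t|)$ steps, with unit-cost arithmetic.*

*(d) Let $R$ be a rewrite system and $>_0$ a possibly empty strict partial order on $\mathcal F$. Let $k$ be the number of contacts of $R$ not ordered by $>_0$. In time $2^k$ times a polynomial in the input size, one can decide whether $R$ is oriented by some $\succ$ whose precedence extends $>_0$, and if so compute its parameters.*

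For example, if the AC symbols are placed at the bottom of the precedence in any fixed order, then $k=0$. Orientability is then in P, although all weights and the rest of the precedence are unknown.

The earlier orders do not have this property unless P = NP.

**Theorem 2.**

*(a) Fix one of $>_S$, $>_{KV}$, $>_{KV'}$, $>_{ACKBO}$. Every class of AC-terminating systems that contains all systems orientable by that order is NP-hard. Orientability by each of the four orders is NP-hard even with a single AC symbol that is prescribed to be least, so that $k=0$.*

*(b) Orientability by $>_S$ is NP-complete, even for ground systems with one AC symbol.*

Finally, the factor $2^k$ cannot be avoided by a better choice of case (3). Call a strict order on ground terms *KB-like* for $(w,>)$ if it is closed under contexts and puts $s$ above $t$ whenever $w(s)>w(t)$, or $w(s)=w(t)$ and $\mathrm{root}(s)>\mathrm{root}(t)$. A *KB-like family* assigns a nonempty set of such orders to every signature, total precedence and admissible weight function. The orders $>_{KV}$, $>_{KV'}$, $>_{ACKBO}$ and $\succ$ all give KB-like families.

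**Theorem 3.** *For every KB-like family, orientability of ground systems with one AC symbol is NP-hard. Under the Strong Exponential Time Hypothesis, it cannot be decided in time $(2-\varepsilon)^k\cdot\mathrm{poly}$ for any $\varepsilon>0$, where $k$ is the number of contacts.*

The new order does not subsume $>_{ACKBO}$. Each orients systems that the other cannot, as shown at the end of Section 3. By Theorem 2(a), no sound polynomial-time termination criterion subsumes any of the four earlier orders unless P = NP.

## 2. The order

The earlier orders compare summands by multiset extension. This takes a maximum, so it imposes disjunctive constraints on the parameters. We instead subtract the two multisets and evaluate linear functions on the difference. The division of summands into those above and those below the AC symbol comes from [10, 6].

### Formal combinations

By admissibility there is at most one unary symbol of weight $0$. If it exists, call it $\iota$.

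Fix an *alphabetical* linear order on symbols and variables, independent of $w$ and $\rho$. Extend it recursively to a linear order on terms: compare the roots, and then compare the argument lists lexicographically, using the sorted list of summands at an AC root.

Let $M$ be the free abelian group with one generator $\langle u\rangle$ for each term $u$. The *support* of $D=\sum n_u\langle u\rangle$ is $\{u:n_u\ne0\}$. For an AC symbol $f$, let $M_f$ be the subgroup generated by the terms whose root is not $f$, including variables.

We extend the following functions of a term $u$ linearly to $M$.

- The weight $w(u)$, the vector $v(u)$, and the count $\#(u)=1$.
- The rank $\rho(u)$ of the root, taken to be $0$ for variables.
- The number $\lambda(u)$ and the vector $e(u)$. Write $u=\iota^j(u')$ with $j$ maximal, where $j=0$ if $\iota$ does not exist. Then $\lambda(u)=j$. Put $e(u)=v(u')$ if $u'$ is a variable, and $e(u)=0$ otherwise.
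- Substitution, $\langle u\rangle\sigma=\langle u\sigma\rangle$.
- Flattening. If $u$ has AC root $f$ and summands $u_1,\dots,u_m$, then $\nabla_f(u)=\sum_i\langle u_i\rangle$. If its root is not $f$, then $\nabla_f(u)=\langle u\rangle$.
- The *projections*. For a non-AC symbol $g$, put $\pi_{g,i}(g(u_1,\dots,u_m))=\langle u_i\rangle$. For an AC symbol $f$, put $\pi_f(u)=\nabla_f(u)$ if $u$ has root $f$. On all other terms these projections are $0$.

Projections are ordered alphabetically by symbol, and then by increasing $i$.

### Definition

A *test* consists of a guard and a number. It rejects if the guard fails. Otherwise it accepts, rejects, or passes to the next step, according as the number is positive, negative, or zero.

We define sets $P\subseteq M$ and $P_f\subseteq M_f$ simultaneously. An element $D$ is in $P$ iff the following procedure accepts it.

- **(P1)** Guard: $v(D)\ge0$. Number: $w(D)$.
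- **(P2)** Guard: $e(D)\ge0$. Number: $\lambda(D)$.
- **(P3)** Guard: no term in the support of $D$ is a variable. Number: $\rho(D)$.
- **(P4)** If some projection of $D$ is nonzero, take the first. If it is $\pi_{g,i}$, accept iff $\pi_{g,i}(D)\in P$. If it is $\pi_f$, accept iff $\pi_f(D)\in P_f$.
- **(P5)** If all projections vanish, accept iff $D\ne0$, its support is ground, and the alphabetically last term of its support has positive coefficient.

Let $E\in M_f$. A non-variable term in its support is *high* if its root is above $f$, and *low* otherwise. A variable is high if its coefficient is negative, and low otherwise. This splits $E$ as $E^h+E^l$. Then $E$ is in $P_f$ iff the following procedure accepts it.

- **(Q1)** Guard: $v(E^h)\ge0$. Number: $w(E^h)+w(f)\,\#(E^h)$.
- **(Q2)** No guard. Number: $\#(E^l)-\#(E^h)$.
- **(Q3)** Accept iff $E\in P$.

The recursion terminates because projections decrease the largest size of a term in the support. Neither $P$ nor any $P_f$ contains $0$. Define
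$$s\succ t\iff\langle s\rangle-\langle t\rangle\in P.$$

We allow rational weights. Clearing their denominators changes the outcome of no test.

## 3. Proof of Theorem 1(a) and (b)

Fix an AC symbol $f$. Consider triples $\gamma=(\mathbf v,a,b)$ consisting of a vector and two numbers. Write $\gamma\ge0$ if $\mathbf v\ge0$ and $(a,b)\ge_{\rm lex}(0,0)$. Write $\gamma\gg0$ if moreover $(a,b)\ne(0,0)$. Both properties are preserved by adding a triple that is $\ge0$. Two triples are compared through their difference. Put
$$H(u)=(v(u),\ w(u)+w(f),\ -1),\qquad L=(0,0,1),$$
and extend $H$ linearly. Since $w(u)>0$, every term $u$ satisfies $H(u)\gg L$.

For $E\in M_f$ let $c(E)=H(E^h)+\#(E^l)L$. The definition of $P_f$ becomes
$$E\in P_f\iff c(E)\gg0,\ \text{ or }\ c(E)\ge0\text{ and }E\in P.\tag{A}$$

A *colouring* $\chi$ declares each variable high or low arbitrarily. Other terms are classified by their roots as before. Let $c_\chi$ be the linear map on $M_f$ that sends each high term $u$ to $H(u)$ and each low term to $L$.

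**Lemma 4.**

*(i) For $E\in M_f$ we have $c(E)\le c_\chi(E)$ for every $\chi$, with equality for some $\chi$. Hence $c(E+E')\ge c(E)+c(E')$.*

*(ii) For every term $t$ and every $\chi$, we have $L\le c_\chi(\nabla_f t)\le H(t)$. If $t$ has root $f$, both inequalities hold with $\ll$.*

*Proof.* (i) Since $H(x)\gg L$, colouring each variable $x$ by the sign of its coefficient, as in the definition of $E^h$, minimises its contribution. For the last claim, choose $\chi$ with $c(E+E')=c_\chi(E+E')$ and use linearity.

(ii) If the root of $t$ is not $f$, the middle triple is $L$ or $H(t)$. Otherwise let $t_1,\dots,t_m$ be the summands, where $m\ge2$. Then
$$\sum_i v(t_i)=v(t),\qquad \sum_i\bigl(w(t_i)+w(f)\bigr)=w(t)+w(f).$$
So the first component of $c_\chi(\nabla_ft)$ lies between $0$ and $v(t)$. If both colours occur, the second component lies strictly between $0$ and $w(t)+w(f)$. If all summands are low, the triple is $(0,0,m)$. If all are high, it is $(v(t),w(t)+w(f),-m)$. The claim holds in each case. ∎

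The next two lemmas are proved by induction on the largest size of a term in the supports of the given elements. Each induction step treats $P$ first and then the sets $P_f$.

**Lemma 5.** *The sets $P$ and $P_f$ are closed under addition.*

*Proof.* Let $D,D'\in P$. The guards of (P1)–(P3) are preserved by addition, and their numbers are additive. If one of these tests accepts $D$ or $D'$, then the earliest such test accepts $D+D'$.

Otherwise $D$, $D'$ and $D+D'$ pass all three tests. Suppose some projection is nonzero on $D$ or $D'$, and let $\pi$ be the first. Each of $\pi(D)$ and $\pi(D')$ is zero or lies in the set required by (P4), and they are not both zero. By induction, $\pi(D+D')$ lies in that set, so it is nonzero. All earlier projections of $D+D'$ vanish, so (P4) accepts it.

If all projections vanish on both elements, then (P5) accepts both. The last term in the union of their supports has positive coefficient in $D+D'$, so (P5) accepts the sum.

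Now let $E,E'\in P_f$. Lemma 4(i) gives $c(E+E')\ge0$, and gives $c(E+E')\gg0$ if $c(E)\gg0$ or $c(E')\gg0$. In the remaining case $E,E'\in P$, so $E+E'\in P$. In all cases (A) applies. ∎

**Lemma 6.** *If $D\in P$, then $D\sigma\in P$. If $E\in P_f$, then $\nabla_f(E\sigma)\in P_f$.*

*Proof.* The following identities hold for single terms, and hence for every $D\in M$:
$$\begin{aligned}
v(D\sigma)&=\sum_x v(D)_x\,v(x\sigma),& w(D\sigma)&=w(D)+\sum_x v(D)_x\,(w(x\sigma)-w_0),\\
e(D\sigma)&=\sum_x e(D)_x\,e(x\sigma),& \lambda(D\sigma)&=\lambda(D)+\sum_x e(D)_x\,\lambda(x\sigma).
\end{aligned}\tag{B}$$
Also $w(x\sigma)\ge w_0$, and substitution preserves the roots of non-variable terms. So if $D$ meets the guard of one of (P1)–(P3), then $D\sigma$ meets it too, and the number of that test does not decrease.

For $D\in P$, it therefore suffices to treat the case where both $D$ and $D\sigma$ pass all three tests. Then no term in the support of $D$ is a variable, so
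$$\pi_{g,i}(D\sigma)=\pi_{g,i}(D)\sigma,\qquad \pi_f(D\sigma)=\nabla_f(\pi_f(D)\sigma).$$
Zero projections stay zero. By induction, the first nonzero projection stays in the required set and is thus still nonzero. Hence (P4) accepts $D\sigma$. If there is no nonzero projection, the support of $D$ is ground and $D\sigma=D$.

Now let $E=\sum n_u\langle u\rangle\in P_f$ and $E'=\nabla_f(E\sigma)$. Choose $\chi$ with $c(E')=c_\chi(E')$. Then
$$c(E')=\sum_u n_u\,c_\chi(\nabla_f(u\sigma))\ \ge\ H(E^h\sigma)+\#(E^l)L=:\gamma.$$
Indeed, a non-variable $u$ contributes equally to both sides. For a variable with $n_u<0$, use the upper bound of Lemma 4(ii). For one with $n_u>0$, use the lower bound. The same lemma gives $c(E')\gg\gamma$ if some variable in the support of $E$ is mapped to an $f$-rooted term.

We have $c(E)\ge0$, and in particular $v(E^h)\ge0$. By (B), the first component of $\gamma$ is nonnegative and its second is at least that of $c(E)$. The third components are equal. So $\gamma\ge0$, and $\gamma\gg0$ if $c(E)\gg0$.

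Consequently $c(E')\ge0$. If $c(E')\gg0$, we are done. Otherwise $E\in P$, and no variable in its support is mapped to an $f$-rooted term. Then $E'=E\sigma\in P$ by the first part, and (A) applies. ∎

**Lemma 7.** *The relation $\succ$ satisfies (KB), with the condition $\nabla_fs-\nabla_ft\in P_f$ in case (3).*

*Proof.* Let $D=\langle s\rangle-\langle t\rangle$. By (P1), we may assume $s\ne t$, $v(s)\ge v(t)$ and $w(s)=w(t)$.

If $s$ is a variable, then $\lambda(D)\le0$ and the guard of (P3) fails, so $D$ is rejected. If $t$ is a variable, then it occurs in $s$ and $w(s)=w_0$. This forces $s=\iota^j(t)$ with $j>0$, and (P2) accepts. Both outcomes agree with (KB).

Otherwise let $g$ and $h$ be the roots of $s$ and $t$.

- If $g>h$, then $h\ne\iota$, so $e(t)=0$ and $\lambda(t)=0$. Then (P2) accepts if $g=\iota$, and (P3) accepts otherwise.
- If $g<h$, then $\lambda(s)=0$, and (P2) or (P3) rejects.
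- If $g=h\ne\iota$, then (P2) and (P3) pass, and (P4) is exactly case (2) or (3).
- If $s=\iota(s')$ and $t=\iota(t')$, put $D'=\langle s'\rangle-\langle t'\rangle$. Tests (P1) and (P2) have the same outcomes on $D$ and $D'$. If both pass, then $D$ passes (P3), and (P4) reduces it to $D'$. So $s\succ t$ iff $s'\succ t'$, which is case (2). ∎

This proves Theorem 1(b). We now prove (a).

**Order and substitutions.** Irreflexivity follows from $0\notin P$, transitivity from Lemma 5, and closure under substitutions from Lemma 6.

**Subterm property.** A term whose root is not $\iota$ is strictly heavier than each of its arguments, so (P1) applies. Test (P2) gives $\iota(t)\succ t$.

**Contexts.** Let $s\succ t$. If $w(s)>w(t)$, then (P1) applies in every context. Assume $w(s)=w(t)$. A non-AC symbol is handled by case (2) of Lemma 7.

For an AC symbol $f$, Lemma 7 reduces $f(s,u)\succ f(t,u)$ to $E\in P_f$, where $E=\nabla_fs-\nabla_ft$. If both $s$ and $t$ have root $f$, this holds by Lemma 7. Otherwise choose $\chi$ with $c(E)=c_\chi(E)$. Since $s$ is not a variable, there are two cases, both using Lemma 4(ii).

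- Suppose $\mathrm{root}(s)>f$. Then
$$c(E)=H(s)-c_\chi(\nabla_ft)\ge H(s)-H(t)\ge0.$$
If $t$ has root $f$, then $c(E)\gg0$. If not, $E=\langle s\rangle-\langle t\rangle\in P$.
- Suppose $\mathrm{root}(s)\le f$. Then the root of $s$ is not $\iota$, so $t$ is not a variable. Lemma 7 gives $\mathrm{root}(t)\le\mathrm{root}(s)$, and the roots are not both $f$, so $\mathrm{root}(t)<f$. Thus $c(E)=c_\chi(\nabla_fs)-L\ge0$. If $s$ has root $f$, then $c(E)\gg0$. If not, $E=\langle s\rangle-\langle t\rangle\in P$.

In both cases (A) gives $E\in P_f$.

**Totality.** On combinations of ground terms all guards hold. Negating such a combination negates all numbers, projections and coefficients. By induction, one of $D$ and $-D$ is in $P$ for every nonzero ground $D$, and likewise for $P_f$. This completes the proof of (a). ∎

**Examples.** Let $\oplus$ be AC, and consider
$$i(a\oplus a)\to i(a)\oplus i(a),\quad i(c)\to a,\quad a\to b,\quad b\to c,\quad b\oplus b\to a\oplus c.$$
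Under (KB), the first four rules force $w(i)=0$, $w(a)=w(b)=w(c)$ and $a>b>c$. None of the four earlier orders then orients the last rule, since each would need a summand on the left at least as large as $a$. The order $\succ$ orients all five rules with ranks $0,1,3,4,5$ for $\oplus,c,b,a,i$. The last rule is accepted because $2\rho(b)>\rho(a)+\rho(c)$.

Conversely, $>_{ACKBO}$ orients the first rule together with $a\oplus i(i(a))\to i(a)\oplus i(a)$ [12]. Our procedure rejects this second rule, at (Q1) if $a<\oplus$ and at (P3) otherwise.

## 4. Algorithms

The recursion in Section 2 does not branch. Starting from $D_0=\langle s\rangle-\langle t\rangle$, it follows a single chain $D_0,D_1,\dots$, where $D_{j+1}$ is the first nonzero projection of $D_j$. **This chain does not depend on $w$ or $\rho$.**

### Proof of Theorem 1(c)

Let $n=|s|+|t|$. We assume that symbols and variables are coded in alphabetical order by integers of magnitude $O(n)$.

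Flatten both trees, so that the children of an AC node are its summands. For each node, precompute $w$, $\lambda$, $e$ and whether its subterm is ground. The value $e$ is stored as a single variable or as zero.

Next number the nodes at each depth according to the alphabetical order of their subterms, with equal numbers for equal subterms. The bottom-up radix-sorting algorithm for tree isomorphism [1, §3.2] does this in time $O(n)$. One first renumbers the labels at each depth consecutively by a bucket sort, and one sorts children only at AC nodes.

Represent $D_j$ by a list $N_j$ of signed nodes of depth $j$, without cancellation. Group their children by projection, and collect coefficients using counters indexed by node numbers. This finds the coefficients of $D_j$ and its first nonzero projection. It also suffices to evaluate all tests and (P5), except for the two guards involving $v$. The time is linear in the number of nodes in $N_j$ and their children, hence $O(n)$ in total.

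For the guard of (P1), we use a balance array as in [9]. Store $v(D_j)$ together with its number of negative entries. When passing to $N_{j+1}$, subtract the contributions of the discarded subtrees. Each node is discarded at most once.

For the guard of (Q1), look ahead to the symbol $g$ of the next projection. All nodes of $N_j$ with a label other than $g$ are about to be discarded, so we can afford to traverse their subtrees. These nodes include all high nodes or all low nodes. In the first case, compute $v(D_j^h)$ directly in a scratch array. In the second, temporarily subtract $v(D_j^l)$ from the balance array. If there is no next projection, this is the last stage and we traverse everything. The total time is $O(n)$. ∎

### Proof of Theorem 1(d)

A list of numbers is *lexicographically positive* if it has a nonzero entry and the first such entry is positive. The next lemma uses the elimination of forced equalities, as do the algorithms for ordinary KBO [3, 7].

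**Lemma 8.** *Given finitely many lists of rational affine forms in unknowns $z$, and further such forms $d_1,\dots,d_q$, one can decide in polynomial time whether some rational $z$ makes every list lexicographically positive and every $d_j$ nonzero. If so, one can find such a $z$.*

*Proof.* Maintain a set of equations, initially empty. If some list is empty, there is no solution. Otherwise let $K$ be the polyhedron defined by the equations and by requiring the head of every list to be nonnegative. Every solution lies in $K$. If $K$ is empty, stop.

If some head vanishes identically on $K$, delete it from its list, add the equation saying that it is zero, and repeat. This preserves the solution set. The number of repetitions is at most the total length of the lists.

Suppose no head vanishes identically on $K$. If some $d_j$ does, there is no solution. Otherwise let $b_1,\dots,b_N$ be the heads together with the forms $d_j$. Find points $z_i\in K$ with $b_i(z_i)\ne0$. For $\tau>0$, the point
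$$z(\tau)=\frac{\sum_{i=1}^N\tau^{i-1}z_i}{\sum_{i=1}^N\tau^{i-1}}$$
lies in $K$. The numerator of $b_j(z(\tau))$ is $\sum_i\tau^{i-1}b_j(z_i)$, a nonzero polynomial of degree less than $N$. So some $\tau\in\{1,\dots,N^2\}$ makes every $b_j$ nonzero. All heads are then positive, and $z(\tau)$ is a solution.

The procedure solves polynomially many linear programs, all built from the input forms. ∎

Now enumerate the choices for $\iota$, including its absence, and the $2^k$ orientations of the open contacts. Each choice determines $\lambda$ and $e$. It also determines every split $E=E^h+E^l$ along the chain of every rule, because the non-variable terms involved have roots in contact with the relevant AC symbol. Hence it determines the truth of every guard. Every number in a test is then an affine form in the unknowns $(w_0,w,\rho)$, with polynomially bounded integer coefficients.

For each rule $\ell\to r$, run the procedure as if every number were zero, and record these forms in a list. If a guard fails, append $-1$ in place of that test's number and stop. On reaching (P5), append $1$ or $-1$ according to its outcome. The list has length $O(|\ell|+|r|)$, and $\ell\succ r$ holds exactly when it is lexicographically positive.

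It remains to impose the following side conditions:

- $w_0>0$, $w(g)\ge0$ for all $g$, and $w(c)\ge w_0$ for constants $c$;
- $w(g)>0$ for unary $g\ne\iota$;
- if $\iota$ exists, $w(\iota)\le0$ and $\rho(\iota)>\rho(g)$ for $g\ne\iota$;
- $\rho(g)>\rho(h)$ for each prescribed or chosen comparison $g>h$;
- $\rho(g)-\rho(h)\ne0$ for $g\ne h$.

A condition $a>0$ is expressed by the list $(a)$, and $a\ge0$ by the list $(a,1)$. Thus at most $(|\mathcal F|+1)2^k$ applications of Lemma 8 solve the problem. ∎

## 5. Proof of Theorem 2

Let $\varphi$ be a CNF formula over $p_1,\dots,p_n$, where $n\ge3$ and every clause has three literals on distinct variables. Use an AC symbol $\oplus$, an $n$-ary symbol $g$, and one constant for each literal. Write $\bar l$ for the complement of the literal $l$.

For a clause $C$, let $t_C=g(u_1,\dots,u_n)$. Here $u_i=\bar l$ if $C$ contains a literal $l$ on $p_i$, and otherwise $u_i$ is a term variable $x_i$. For $l\in C$, obtain $t_C^l$ from $t_C$ by replacing $\bar l$ with $l$. For each clause $C=\{l_1,l_2,l_3\}$, the system $R_\varphi$ has the rule
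$$t_C^{l_1}\oplus t_C^{l_2}\oplus t_C^{l_3}\ \to\ t_C\oplus t_C\oplus t_C.$$

**If $\varphi$ is satisfiable, all four orders orient $R_\varphi$.** Give the constants weight $w_0=1$, and put $w(g)=w(\oplus)=0$. Choose a total precedence with $\oplus$ least and each true literal above its complement.

The six summands of a rule have the same weight, root and variable counts. If $l\in C$ is true, then $t_C^l$ is greater than $t_C$ by cases (1) and (2) of (KB). So the left multiset of summands exceeds the right one in the multiset extension. This is case (3) of $>_S$, and $>_S$ equals $>_{ACKBO}$ for this precedence [12, Theorem 5.2].

For $>_{KV}$, the preliminary comparisons of weights, roots, variable counts and numbers of summands all tie. The multiset comparison therefore decides here too [12, Definition 4.7, case 3(c)]. Finally, $>_{KV}$ is contained in $>_{KV'}$.

**If $\varphi$ is unsatisfiable, $R_\varphi$ has a rewrite cycle modulo AC.** For an assignment $\alpha$, let $T_\alpha=g(l_1,\dots,l_n)$, where $l_i$ is the true literal on $p_i$. Choose a clause falsified by $\alpha$. Let $\alpha_1,\alpha_2,\alpha_3$ be the assignments obtained by flipping one of its three variables. The rule of this clause has the instance
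$$T_{\alpha_1}\oplus T_{\alpha_2}\oplus T_{\alpha_3}\ \to\ T_\alpha\oplus T_\alpha\oplus T_\alpha.\tag{C}$$

Consider the finite Markov chain that moves from $\alpha$ to each $\alpha_i$ with probability $1/3$. It has a rational stationary distribution. Clearing denominators gives nonnegative integers $m_\alpha$, not all zero, such that
$$\sum_{\alpha\,:\,\beta\in\{\alpha_1,\alpha_2,\alpha_3\}}m_\alpha=3m_\beta\qquad\text{for every }\beta.$$

Let $U$ be the $\oplus$-sum, over all $\alpha$, of $m_\alpha$ copies of the left side of (C). By the last equation, $U$ has exactly $3m_\beta$ summands equal to $T_\beta$. Rewriting each of these left sides once again produces $3m_\beta$ summands equal to $T_\beta$. Hence $U\to^+U$ modulo AC.

Each of the four orders is sound for AC termination [12]. The two claims therefore prove (a).

**Ground systems.** Replace each $x_i$ in $R_\varphi$ by the constant $p_i$. If $\varphi$ is satisfiable, $>_S$ orients the resulting ground system as before.

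Conversely, suppose $>_S$ orients it. Extend the precedence to a total one with $\oplus$ least. The definition of $>_S$ uses the precedence only positively, so the system remains oriented. Any two distinct constants are now comparable.

Declare $l$ true iff $l>_S\bar l$. If a clause $C$ were false, closure under contexts would give $t_C>_St_C^l$ for the ground terms of its rule and all $l\in C$. The right side of that rule would then exceed the left side, a contradiction. So $\varphi$ is satisfiable.

**Membership in NP.** We argue as in [12, Lemma 6.10]. Whether $>_S$ orients a system depends on the weights only through comparisons between the weights of its subterms. Fix the outcomes of these comparisons and the set of symbols of weight $0$. Together with the conditions on weight functions, this gives a polynomial-size system of linear equations and inequalities. If it is solvable, it has a solution of polynomial bit length. We can therefore guess the weights and precedence, and check the rules in polynomial time [12, Corollary 6.4]. This proves (b). ∎

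## 6. Proof of Theorem 3

Let $\varphi$ be a CNF formula with $n$ variables and nonempty clauses. The signature consists of an AC symbol $\oplus$, a constant $a$, unary symbols $\mathsf{lo}$ and $\mathsf{hi}$, a unary symbol $p$ for each propositional variable, and a constant $c_l$ for each literal. Define
$$\begin{aligned}
b_p&=\mathsf{lo}(c_p),& s_p&=p(a\oplus b_p),& t_p&=p(a)\oplus b_p,\\
b_{\neg p}&=\mathsf{hi}(c_{\neg p}),& s_{\neg p}&=p(a)\oplus b_{\neg p},& t_{\neg p}&=p(a\oplus b_{\neg p}).
\end{aligned}$$
For each clause $C$, the ground system $Q_\varphi$ has the rule
$$\bigoplus_{l\in C}s_l\ \to\ \bigoplus_{l\in C}t_l.$$
It has at most $n+3$ contacts, pairing $\oplus$ with $a$, $\mathsf{lo}$, $\mathsf{hi}$ and the symbols $p$.

A total precedence defines an assignment: $p$ is true iff $p>\oplus$. Every weight function gives $w(s_l)=w(t_l)$. So every KB-like order $\sqsupset$ for that precedence satisfies
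$$s_l\sqsupset t_l\ \text{ if $l$ is true},\qquad t_l\sqsupset s_l\ \text{ if $l$ is false}.\tag{D}$$
If $\sqsupset$ orients $Q_\varphi$, this assignment satisfies $\varphi$. Otherwise (D) would orient the rule of a false clause from right to left.

Conversely, take a satisfying assignment. Choose a total precedence that defines it and has $\mathsf{hi}>\oplus>\mathsf{lo}$. Put $w(\oplus)=0$ and $w(c_l)=4n$ for true literals $l$. Let $w_0$ and all other weights be $1$. We show that *every* KB-like order $\sqsupset$ for these parameters orients $Q_\varphi$.

A clause with no false literal is handled by (D). In any other clause, choose a true literal $l$. Let $u$ and $u'$ be the sums of the terms $s_m$ and $t_m$, respectively, over the false literals $m$ of the clause. By (D), it suffices to prove
$$s_l\oplus u\sqsupset t_l\oplus u'.$$

Each false literal contributes weight $4$, so $w(u)=w(u')\le4n<w(b_l)$. Let $z$ be the sum of $w(b_l)-w(u)$ copies of $a$. Then $b_l$, $u\oplus z$ and $u'\oplus z$ have equal weights.

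If $l=p$, then $p>\oplus>\mathsf{lo}$. Hence $p(a\oplus b_l)\sqsupset p(a)\oplus u'\oplus z$ and $u\oplus z\sqsupset b_l$. Therefore
$$s_l\oplus u\ \sqsupset\ p(a)\oplus u'\oplus z\oplus u\ \sqsupset\ t_l\oplus u'.$$

If $l=\neg p$, then $\mathsf{hi}>\oplus>p$. Hence $b_l\sqsupset u'\oplus z$ and $p(a)\oplus u\oplus z\sqsupset p(a\oplus b_l)$. These give the same chain.

Thus, for every KB-like family, $Q_\varphi$ is orientable iff $\varphi$ is satisfiable. This proves NP-hardness.

The Strong Exponential Time Hypothesis [4] states that for every $\delta>0$ there is a $q$ such that $q$-SAT cannot be decided in time $O((2-\delta)^n)$. A $q$-CNF formula has $O(n^q)$ distinct clauses, and $k\le n+3$. An orientability algorithm running in time $(2-\varepsilon)^k\cdot\mathrm{poly}$ would therefore decide $q$-SAT in time $O((2-\varepsilon/2)^n)$ for every $q$, contradicting the hypothesis. ∎
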